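\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Km}{\mathrm{Km}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Nikulin configurations by reflection]{Construction of Nikulin configurations by reflection and application to Kummer structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J28; Secondary: 14J50}

\begin{abstract}
Sixteen disjoint smooth rational curves on a K3 surface form a Nikulin configuration. Let $B$ be an Abelian surface whose N\'eron--Severi group is generated by a polarization of square $k(k+1)$. Roulleau and Sarti showed that one curve of the natural Nikulin configuration of $\Km(B)$ can be replaced by another, and that for $k\geq2$ the new configuration comes from an Abelian surface not isomorphic to $B$. We give a short proof, which treats all $k$ at once and uses no projective model and no classification of involutions. The new configuration is the image of the old one under a reflection, which preserves effective classes by the genus formula on $B$. The two configurations are distinguished by means of the classes of real $2$-tori in $B$. We also recover the automorphisms of infinite order found by Roulleau and Sarti.
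\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Nikulin \cite{Nikulin}, any $16$ disjoint smooth rational curves on a complex projective K3 surface $X$ are the exceptional curves of a presentation $X=\Km(B)$, and they determine the Abelian surface $B$. Such a set of curves is called a \textit{Nikulin configuration}. The classical example is given by the nodes of a Kummer quartic. Projection from a node has degree $2$, and its covering involution moves the curve above that node while preserving the other fifteen. This produces a second configuration.

Roulleau and Sarti \cite{RS} extended this example as follows. Fix an integer $k\geq1$ and an Abelian surface $B$ with $\NS(B)=\ZZ M$, where $M$ is ample and $M^{2}=k(k+1)$. On $X=\Km(B)$, write $A_{p}$ for the exceptional curve above $p\in B[2]$, put $\cC=\sum_{p}A_{p}$, and write $L$ for the class induced by $M$, so that $L^{2}=2k(k+1)$ and $LA_{p}=0$. For $t\in B[2]$, define
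\[
A_{t}'=2L-(2k+1)A_{t},\qquad L_{t}'=(2k+1)L-2k(k+1)A_{t}.
\]
The three theorems below are the main results of \cite{RS}. Our purpose is to give simpler proofs of them.

\begin{thm}\label{thm:curve}
The class $A_{t}'$ is that of a smooth rational curve, $A_{t}A_{t}'=4k+2$, and $\cC_{t}=A_{t}'+\sum_{p\neq t}A_{p}$ is a Nikulin configuration. The orthogonal complement of its sixteen curves in $\NS(X)$ is $\ZZ L_{t}'$, and $L_{t}'^{2}=L^{2}$.
\end{thm}

Shioda \cite[Question 5]{Shioda} asked whether $\Km(B)$ determines $B$, that is, whether a Kummer surface has only one \textit{Kummer structure}. Gritsenko and Hulek \cite{GH} showed that it need not. Hosono, Lian, Oguiso and Yau \cite{HLOY} then identified the Kummer structures with the Fourier--Mukai partners of $B$. These arguments do not exhibit the curves of a second structure, whereas the next theorem does.

\begin{thm}\label{thm:orbits}
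If $k\geq2$, then no automorphism of $X$ maps $\cC$ to $\cC_{t}$.
\end{thm}

Let $\theta_{t}$ be the linear map of $\NS(X)\otimes\QQ$ which sends $L$ to $L_{t}'$ and $A_{t}$ to $A_{t}'$, and fixes the other $A_{p}$.

\begin{thm}\label{thm:infinite}
For distinct $s,t\in B[2]$, the map $\theta_{s}\theta_{t}$ is the action on $\NS(X)$ of an automorphism of $X$ of infinite order.
\end{thm}

In \cite{RS}, Theorem \ref{thm:curve} is proved by a case analysis of $(-2)$-classes, followed by a study of the morphism defined by $L_{t}'$. Theorem \ref{thm:orbits} is reduced, through a Pell--Fermat equation, to a question on involutions. That question is settled with the classification of involutions of K3 surfaces and, for $k=2$, a separate analysis of a $15$-nodal quartic. Theorem \ref{thm:infinite} rests on explicit generators of the discriminant group. The sequel \cite{RS2} extends the first two theorems to other degrees by a similar route.

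Here we regard $\theta_{t}$ as a reflection. It fixes the class $L-kA_{t}$, and the positivity of this class forces $\theta_{t}$ to preserve effective classes, hence $(-2)$-curves. The positivity is known: it is part of \cite[Theorem 7]{RS}, and a comment in the arXiv source of that paper records a referee's suggestion to reprove irreducibility from there. We obtain it from the genus formula, by the argument of Steffens \cite[Proposition 1]{Steffens} for Seshadri constants. Closely related curves appear earlier in the work of Bauer and Szemberg on these constants, see \cite[Appendix]{BS} and \cite[Section 6]{Bauer}.

For Theorem \ref{thm:orbits} we use the standard fact that automorphisms act by $\pm1$ on a transcendental lattice of odd rank. It is observed in \cite[Remark 15]{RS} that gluing with this lattice obstructs $\theta_{t}$ itself, and a congruence condition of the same kind appears for generalized Kummer surfaces in \cite[Theorem 1]{RS3}. However, an automorphism mapping $\cC$ to $\cC_{t}$ is only known to act as $\theta_{t}$ up to a permutation of the curves. The new step is to remove this permutation, using the real $2$-tori of $B$ on which $M$ vanishes. One further torus then gives $k=1$.

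Section \ref{sec:two} contains the proof of Theorem \ref{thm:curve}, and Section \ref{sec:auto} those of Theorems \ref{thm:infinite} and \ref{thm:orbits}. They use no result of \cite{RS,RS2,RS3}, and the Torelli theorem is needed only for Theorem \ref{thm:infinite}. Lemmas \ref{lem:classes} and \ref{lem:sign} are classical; we include their proofs.

\section{A second Nikulin configuration}\label{sec:two}

\subsection{Integral classes on $\Km(B)$}

Let $\beta:\tilde{B}\to B$ be the blow-up of $B[2]$, with exceptional curves $E_{p}$, and let $\pi:\tilde{B}\to X$ be the quotient by $-1$. Thus $\pi_{*}E_{p}=A_{p}$ and $\pi^{*}A_{p}=2E_{p}$. For $u\in H^{2}(B,\ZZ)$, put $\bar{u}=\pi_{*}\beta^{*}u$. As $-1$ acts trivially on $H^{2}(B,\ZZ)$, we have $\pi^{*}\bar{u}=2\beta^{*}u$, whence
\[
\bar{u}_{1}\bar{u}_{2}=2u_{1}u_{2},\qquad\bar{u}A_{p}=0.
\]
By definition $L=\bar{M}$, and this class is nef. We write $T_{X}=\NS(X)^{\perp}$ for the transcendental lattice, and $A_{S}=\sum_{p\in S}A_{p}$ for $S\subset B[2]$. A rational class is called \textit{integral} if it lies in $H^{2}(X,\ZZ)$.

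Two elementary facts will be used. By Riemann--Roch, if $y\in\NS(X)$ and $y^{2}\geq-2$, then $y$ or $-y$ is effective. Also, $A_{S}$ is the only effective divisor in its class, since any such divisor meets each $A_{p}$, $p\in S$, negatively.

Write $B=\CC^{2}/\Lambda$ and view $M$ as an alternating form on $\Lambda$. We call a pair $(v,w)$ \textit{primitive} if it is part of a basis of $\Lambda$, and we then put
\[
P(v,w)=\{0,\tfrac{v}{2},\tfrac{w}{2},\tfrac{v+w}{2}\}\subset B[2].
\]
Since $M$ generates $\NS(B)$, its first elementary divisor is $1$. So there is a primitive pair with $M(v,w)=1$.

The following is all that we need from the description of $H^{2}(X,\ZZ)$ in \cite{PSS,Nikulin}; see also \cite[Chapter VIII]{BHPV}.

\begin{lem}\label{lem:classes}
a) One has $2\NS(X)\subset\ZZ L\oplus\bigoplus_{p}\ZZ A_{p}$. In particular $T_{X}$ has rank $5$.

b) For each primitive pair $(v,w)$ there is an integral class of the form
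\[
x(v,w)=\frac{M(v,w)}{L^{2}}\,L+\frac{1}{2}A_{P(v,w)}+\tau,\qquad\tau\in T_{X}\otimes\QQ.
\]
In particular $L$ is primitive.

c) If $\frac{1}{2}A_{S}$ is integral and $|S|<8$, then $S$ is empty.
\end{lem}

\begin{proof}
a) We have $2y=\pi_{*}\pi^{*}y$, and $\NS(\tilde{B})$ is generated by $\beta^{*}M$ and the $E_{p}$.

b) Let $P=P(v,w)$ and let $u$ be the class of the oriented real torus
\[
F=(\RR v+\RR w)/(\ZZ v+\ZZ w)\subset B.
\]
As $\frac{1}{2}\bar{u}L=uM=M(v,w)$, the class $\frac{1}{2}(\bar{u}+A_{P})$ has the stated form. Its integrality is a topological property, unchanged when we deform the complex structure of $\Lambda\otimes\RR$ and the Kummer construction with it. The complex structures inducing the given orientation form the connected space $\mathrm{GL}_{4}^{+}(\RR)/\mathrm{GL}_{2}(\CC)$, so we may assume that $w=iv$. Then $F$ is an elliptic curve with $F\cap B[2]=P$. Its strict transform has class $\beta^{*}u-\sum_{p\in P}E_{p}$ and is a double cover of a curve $G$ in the Kummer surface. Hence $\bar{u}-A_{P}=2G$, which proves integrality. Taking $M(v,w)=1$ gives $x(v,w)L=1$, so $L$ is primitive.

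c) The square $-|S|/2$ of this class is even, so $|S|$ is $0$ or $4$. If $|S|=4$, then $\frac{1}{2}A_{S}$ has square $-2$ and positive degree, so it is effective. This is impossible, because the only effective divisor in the class $A_{S}$ is reduced.
\end{proof}

\subsection{The reflection $\theta_{t}$ and the rational curve $A_{t}'$}

Put
\[
R_{t}=L-(k+1)A_{t},\qquad D_{t}=L-kA_{t}.
\]
The class $R_{t}$ is orthogonal to $D_{t}$ and to the $A_{p}$ with $p\neq t$, and
\begin{equation}\label{eq:R}
R_{t}^{2}=-2(k+1),\qquad LR_{t}=2k(k+1),\qquad A_{t}R_{t}=2(k+1).
\end{equation}
The reflection in $R_{t}$ therefore sends $A_{t}$ to $A_{t}+2R_{t}=A_{t}'$ and $L$ to $L+2kR_{t}=L_{t}'$. It extends $\theta_{t}$ to $H^{2}(X,\QQ)$, and we keep the same name for it:
\begin{equation}\label{eq:theta}
\theta_{t}(x)=x+\frac{xR_{t}}{k+1}\,R_{t}.
\end{equation}
By \eqref{eq:R} and Lemma \ref{lem:classes}\,a), $k+1$ divides $xR_{t}$ for every $x\in\NS(X)$. So $\theta_{t}$ restricts to an isometric involution of $\NS(X)$. Theorem \ref{thm:curve} will follow from:

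\begin{prop}\label{prop:effective}
a) One has $D_{t}\Gamma>0$ for every irreducible curve $\Gamma\subset X$ other than the $A_{p}$ with $p\neq t$. In particular $D_{t}$ is nef.

b) The involution $\theta_{t}$ maps effective classes to effective classes.
\end{prop}

\begin{proof}
a) Let $C\subset B$ be an irreducible curve, of class $cM$ with $c\geq1$, and let $m=\mult_{t}C$. Since $\NS(B)=\ZZ M$, the surface $B$ is simple, so $C$ has geometric genus at least $2$. The genus formula gives
\[
m(m-1)<C^{2}=c(k+1)\cdot ck.
\]
If $m\geq c(k+1)$, then $m-1\geq ck$, contradicting this inequality. So $m<c(k+1)$, that is,
\begin{equation}\label{eq:mult}
MC-k\,\mult_{t}C>0.
\end{equation}
By additivity, \eqref{eq:mult} holds for every nonzero effective divisor $C$ on $B$. If $\Gamma$ is none of the $A_{p}$, then $\pi^{*}\Gamma$ is the strict transform of such a divisor, and $D_{t}\Gamma=(\beta^{*}M-kE_{t})\pi^{*}\Gamma$ is the left side of \eqref{eq:mult}. Finally $D_{t}A_{t}=2k$, and $D_{t}A_{p}=0$ for $p\neq t$.

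b) It suffices to treat an irreducible curve $\Gamma$. The $A_{p}$ with $p\neq t$ are fixed by $\theta_{t}$. For any other $\Gamma$, since $\theta_{t}$ fixes $D_{t}$,
\[
\theta_{t}(\Gamma)^{2}=\Gamma^{2}\geq-2,\qquad D_{t}\,\theta_{t}(\Gamma)=D_{t}\Gamma>0.
\]
One of $\pm\theta_{t}(\Gamma)$ is effective, and it is $\theta_{t}(\Gamma)$ because $D_{t}$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
The class $A_{t}$ is effective and is not a sum of two nonzero effective classes. By Proposition \ref{prop:effective}\,b), the same holds for $A_{t}'=\theta_{t}(A_{t})$. Hence $A_{t}'$ is the class of a reduced irreducible curve, which is smooth and rational since its square is $-2$. For $p\neq t$ we have $A_{t}'A_{p}=0$, so these curves are disjoint, while $A_{t}A_{t}'=2(2k+1)$. By Lemma \ref{lem:classes}, the orthogonal complement in $\NS(X)$ of the curves of $\cC$ is $\ZZ L$. Applying the isometry $\theta_{t}$ gives the assertions about $L_{t}'$.
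\end{proof}

\section{Automorphisms and Kummer structures}\label{sec:auto}

\subsection{The product of two reflections}

We use the Torelli theorem \cite[Chapter VIII, Theorem 11.1]{BHPV}: a Hodge isometry of $H^{2}(X,\ZZ)$ which maps an ample class to an ample class is induced by an automorphism of $X$.

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
For $x\in H^{2}(X,\ZZ)$, expanding \eqref{eq:theta} gives
\[
\theta_{t}(x)=x+\frac{xL}{k+1}\,L-(xL)A_{t}-(xA_{t})R_{t}.
\]
The first two terms do not depend on $t$, so $\theta_{t}(x)-\theta_{s}(x)\in\NS(X)$. Applying $\theta_{s}$, we get $\theta_{s}\theta_{t}(x)-x\in\NS(X)$. The same holds with $s$ and $t$ exchanged, so $\theta_{s}\theta_{t}$ is an isometry of $H^{2}(X,\ZZ)$. It is the identity on $T_{X}$, hence a Hodge isometry. It permutes the effective classes by Proposition \ref{prop:effective}, hence the ample classes by the Nakai--Moishezon criterion. It is therefore induced by an automorphism.

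Since $R_{s}R_{t}=2k(k+1)$, the matrix of $\theta_{s}\theta_{t}$ on the plane with basis $R_{s},R_{t}$ is
\[
\begin{pmatrix}-1&2k\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2k&-1\end{pmatrix}=\begin{pmatrix}4k^{2}-1&-2k\\2k&-1\end{pmatrix}.
\]
This matrix has trace at least $2$ and is not the identity, so its order is infinite.
\end{proof}

\subsection{The orbits of $\cC$ and $\cC_{t}$ are distinct}

We turn to Theorem \ref{thm:orbits}, beginning with a standard lemma (see \cite[Chapter 3]{Huyb}).

\begin{lem}\label{lem:sign}
Every automorphism $f$ of $X$ acts on $T_{X}$ by a sign $\e=\pm1$.
\end{lem}

\begin{proof}
Let $\omega$ span $H^{2,0}(X)$. By the Lefschetz theorem on $(1,1)$-classes, the map $\tau\mapsto\tau\omega$ embeds $T_{X}$ in $\CC$. Under this embedding $f_{*}$ becomes multiplication by a complex number. The eigenvalues of an isometry other than $\pm1$ come in pairs $\lambda,\lambda^{-1}$. As $T_{X}$ has odd rank, it contains an eigenvector of $f_{*}$ with eigenvalue $\e=\pm1$. The complex number is therefore $\e$.
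\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Let $f$ be an automorphism with $f(\cC)=\cC_{t}$. We show that $k=1$.

Translations by $B[2]$ act on $X$, fixing $L$ and permuting the $A_{p}$ transitively. Composing $f$ with translations on both sides, we may assume that $t=0$ and $f(A_{0})=A_{0}'$. There is then a permutation $\sigma$ of $B[2]$, fixing $0$, such that
\[
f_{*}A_{0}=A_{0}+2R_{0},\qquad f_{*}A_{p}=A_{\sigma(p)}\quad(p\neq0).
\]
The classes $f_{*}L$ and $L_{0}'$ are orthogonal to the curves of $\cC_{0}$ and have the same square, so they agree up to sign. As $f_{*}L$ and $L$ are nef and $LL_{0}'>0$, we get $f_{*}L=L_{0}'$. With $\e$ as in Lemma \ref{lem:sign}, this gives
\[
\frac{f_{*}L-\e L}{L^{2}}=\frac{2k+1-\e}{2k(k+1)}\,L-A_{0}=\frac{1}{\kappa}L-A_{0},\qquad
\kappa=\begin{cases}k+1&\text{if }\e=1,\\k&\text{if }\e=-1.\end{cases}
\]

Let $(v,w)$ be a primitive pair and $P=P(v,w)$. Apply $f_{*}-\e$ to the integral class $x=x(v,w)$ of Lemma \ref{lem:classes}\,b). The transcendental part cancels, leaving
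\[
f_{*}x-\e x=M(v,w)\Big(\frac{1}{\kappa}L-A_{0}\Big)+R_{0}+\frac{1}{2}\big(A_{\sigma(P)}-\e A_{P}\big).
\]
Discarding integral terms and writing $\triangle$ for the symmetric difference, we obtain
\begin{equation}\label{eq:key}
\frac{M(v,w)}{\kappa}\,L+\frac{1}{2}A_{P\triangle\sigma(P)}\in H^{2}(X,\ZZ).
\end{equation}
We use this relation twice.

\textbf{Pairs with $M(v,w)=0$.} Both $P$ and $\sigma(P)$ contain $0$, so $|P\triangle\sigma(P)|\leq6$. By \eqref{eq:key} and Lemma \ref{lem:classes}\,c), $\sigma(P)=P$ for every such pair.

Now write a nonzero point $p\in B[2]$ as $v/2$, with $v\in\Lambda$ primitive. The kernel of $M(v,\cdot)$ is a primitive sublattice of rank $3$ containing $v$. Choose a basis $v,w_{1},w_{2}$ of it. Then $\sigma$ preserves
\[
P(v,w_{1})\cap P(v,w_{2})=\{0,p\},
\]
so it fixes $p$. Hence $\sigma$ is the identity.

\textbf{A pair with $M(v,w)=1$.} Relation \eqref{eq:key} now says that $\frac{1}{\kappa}L$ is integral. Since $L$ is primitive, $\kappa=1$, and so $k=1$.
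\end{proof}

\subsection{Consequences for Kummer structures}

Let $B'$ be the Abelian surface which Nikulin's theorem \cite[Theorem 1]{Nikulin} attaches to $\cC_{t}$, so that $X=\Km(B')$ with exceptional divisor $\cC_{t}$.

\begin{cor}
For $k\geq2$, the Abelian surfaces $B$ and $B'$ are not isomorphic.
\end{cor}

\begin{proof}
After a translation, an isomorphism $B\to B'$ commutes with $-1$. It then induces an automorphism of $X=\Km(B)=\Km(B')$ mapping $\cC$ to $\cC_{t}$, contrary to Theorem \ref{thm:orbits}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:orbits} also gives its extension in \cite{RS2}. Suppose that $\NS(B)=\ZZ M$, that $n=M^{2}$ is not a square, and that the fundamental solution of $a^{2}-nb^{2}=1$ has $b$ even. By the first assertion of \cite[Theorem 1]{RS2}, $A_{0}'=bL-aA_{0}$ is the class of a smooth rational curve. Suppose that an automorphism maps $\cC$ to $A_{0}'+\sum_{p\neq0}A_{p}$.

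Lemmas \ref{lem:classes} and \ref{lem:sign} do not depend on the value of $M^{2}$. The proof above applies with $L_{0}'=aL-nbA_{0}$, with the integral class $\frac{1}{2}(A_{0}'-A_{0})$ in place of $R_{0}$, and with $\frac{a-\e}{2n}L-\frac{b}{2}A_{0}$ in place of $\frac{1}{\kappa}L-A_{0}$. It shows that $2n$ divides $a-\e$. The positive integers $\frac{a+\e}{2}$ and $\frac{a-\e}{2n}$ are coprime and have product $(b/2)^{2}$, so they are squares $y^{2}$ and $z^{2}$. Then $y^{2}-nz^{2}=\e$ with $0<z<b$, and the minimality of $b$ forces $\e=-1$. So the two Kummer structures are distinct whenever $y^{2}-nz^{2}=-1$ has no integral solution.
\end{rem}

\end{document}
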